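\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{Nonlinear stability of periodic traveling waves of viscous conservation laws under square-integrable perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf MR Subject Classification}: 35B35, 35B10, 35L65.
\end{center}

\begin{abstract}
Johnson--Zumbrun and Johnson--Noble--Rodrigues--Zumbrun proved that spectrally stable periodic waves of systems of viscous conservation laws are nonlinearly stable under perturbations small in $L^1\cap H^s$. We remove the $L^1$ hypothesis in every dimension. If the data also lie in $L^q$, $1\le q<2$, with norm of any size, we obtain the decay rate of the heat equation. An explicit wave shows that in dimension one the result is sharp: $L^2$ cannot be replaced by $L^p$ for any $p>2$.
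\end{abstract}

\section{Introduction}

Near a periodic traveling wave of a system of viscous conservation laws, slow modulations of the mean and the wave number obey a second system of conservation laws, the Whitham system \cite{Se}. We ask how much spatial decay a perturbation must have for spectral stability of the wave to imply nonlinear stability.

Building on \cite{OZ}, Johnson and Zumbrun \cite{JZ} proved stability up to a phase modulation, in all dimensions, for perturbations small in $L^1\cap H^s$. Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} allowed in dimension one an initial phase $\psi_0$ with $\psi_0'$ small in $L^1\cap H^s$. To our knowledge this is the largest class of data treated so far on the line. The space $L^1$ is scaling-critical there, and marks the limit of arguments based on Duhamel's formula; see the discussion in Rodrigues and Wheeler \cite{RW}. That paper treats doubly periodic waves in the plane, with perturbations small in $H^2\cap W^{2,4}$ and $\Delta\psi_0$ small in $L^1\cap W^{1,4}$. For reaction--diffusion systems, whose Whitham equation is scalar, de Rijk \cite{dR} and Alexopoulos--de Rijk \cite{AdR} dispensed with spatial decay altogether. The extension to systems with conservation laws is raised as a problem in \cite[\S7.1]{AdR}.

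In this paper we show that smallness in $H^s$ alone suffices, in every dimension. We also show that on the line the admissible spaces $L^p$ are exactly those with $p\le2$. In particular, the theory of bounded perturbations does not extend to conservation laws under the usual spectral hypotheses.

The main observation is that the critical nonlinear terms are of two kinds. The self-interaction of a Whitham mode need not be a small perturbation of the linear flow, but it drops out of every scalar entropy balance. Interactions of different modes are transversal, and an interaction potential bounds them in terms of $L^2$ norms only. No entropy for the system is needed.

\subsection{Equations and assumptions}

Consider
\begin{equation}\label{cl}
u_t+\sum_{j=1}^d f^j(u)_{x_j}=\Delta u,\qquad u\in\R^n,\quad x\in\R^d,
\end{equation}
and a nonconstant planar periodic wave. After a change of frame and scale, the wave is a steady solution $\bar u(x_1)$ of period one. We keep the labels of \cite{JZ} and assume:

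\smallskip
(H1) $f^j\in C^{s+2}$ for an integer $s>d/2$.

\subsubsection{Linearized equations}

The linearized operator is $Lv=\Delta v-\sum_j(A^jv)_{x_j}$, where $A^j=df^j(\bar u)$. Its Bloch symbols $L_\xi=e^{-i\xi\cdot x}Le^{i\xi\cdot x}$, $\xi\in[-\pi,\pi]\times\R^{d-1}$, act on periodic functions of $x_1$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product over one period.

\subsubsection{Bloch--Fourier decomposition and stability conditions}

Let $\cF$ be the Fourier transform and $\hat g(\xi,x_1)=\sum_ke^{2\pi ikx_1}\cF g(\xi+2\pi ke_1)$ the Bloch transform. The latter is a multiple of an $L^2$ isometry, and $\widehat{Lg}=L_\xi\hat g$. If $c$ is periodic and $\cF g$ is supported in $|\xi|<\pi$, then $\widehat{cg}=c\,\cF g$. The spectral assumptions are:

\smallskip
(D1) The spectrum of $L_\xi$ lies in $\{\Re\lambda<0\}$, apart from the eigenvalue $0$ of $L_0$.

(D2) For small $|\xi|$ it lies in $\{\Re\lambda\le-\theta|\xi|^2\}$, with $\theta>0$.

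(D3$'$) The eigenvalue $0$ of $L_0$ has algebraic multiplicity $n+1$.

\smallskip\noindent
The $n+1$ small eigenvalues then have the form $\lambda_j(\xi)=-ia_j(\xi)+o(|\xi|)$, with $a_j$ homogeneous of degree one. As in \cite{JZ,JNRZ} we assume strict hyperbolicity:

\smallskip
(H3) The $a_j(\xi)$ are distinct for $\xi\ne0$.

\smallskip\noindent
In (D1) we have made explicit the condition at $\xi=0$, which is used in the high-frequency bounds of \cite{JZ} and stated in \cite{JNRZ}. We omit the rank condition (H2) of \cite{JZ}, which follows from (D3$'$) by the proof of \cite[Lemma 1.6]{JNRZ}.

\subsection{Main results}

Write $\jap t=1+t$.

\begin{theorem}\label{main}
Let $d\ge1$ and assume (H1), (H3), (D1)--(D3$'$). There are $\eps_0,C>0$ with the following property. Suppose that $\tilde u_0(x+\psi_0(x)e_1)=\bar u(x_1)+v_0(x)$, where
\[
E_0:=\|(v_0,\nabla\psi_0)\|_{H^s}\le\eps_0 .
\]
Then the solution $\tilde u$ of \eqref{cl} with data $\tilde u_0$ is global, and there is a phase $\psi$ with $\psi(\cdot,0)=\psi_0$ such that $v(x,t):=\tilde u(x+\psi(x,t)e_1,t)-\bar u(x_1)$ satisfies the following.

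(i) The quantity $\mathcal E(t):=\|(v,\nabla\psi)(t)\|_{H^s}+\|\psi_t(t)\|_{H^{s-1}}$ obeys
\[
\sup_{t\ge0}\mathcal E(t)\le CE_0,\qquad \lim_{t\to\infty}\mathcal E(t)=0 .
\]

(ii) Let $1\le q<2$ and let $R>0$ be arbitrary. If $E_q:=E_0+\|(v_0,\nabla\psi_0)\|_{L^q}\le R$, then
\[
\mathcal E(t)\le C_{q,R}\,E_q\,\jap t^{-\frac d2(\frac1q-\frac12)} .
\]

(iii) If $E_1\le R$, then for $2\le p\le\infty$ and $t\ge1$,
\[
\|(v,\nabla\psi,\psi_t)(t)\|_{L^p}\le C_RE_1\jap t^{-\frac d2(1-\frac1p)} .
\]
If also $\psi_0=0$, then $\|\tilde u(t)-\bar u\|_{L^\infty}+\|\psi(t)\|_{L^\infty}\le C_RE_1\jap t^{\frac{1-d}2}$ for $t\ge0$.
\end{theorem}

The threshold $\eps_0$ does not depend on $q$ or $R$. Thus the rates of \cite{JZ,JNRZ} hold with no restriction on the mass of the perturbation or the total phase shift. For $d=1$, part (i) admits phases growing like $|x|^a$ for any $a<1/2$.

\begin{theorem}\label{sharp}
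Let $d=1$.

(a) There are a polynomial flux on $\R^6$, a periodic wave $\bar u$ satisfying (D1)--(D3$'$) and (H3), and perturbations $v_0^m\in C_c^\infty$ such that
\[
\|v_0^m\|_{W^{l,p}}\to0\qquad\text{for all }l\ge0\text{ and }2<p\le\infty,
\]
while the solutions with data $\bar u+v_0^m$ satisfy $\sup_t\|\tilde u^m(t)\|_{L^\infty}\to\infty$.

(b) There are a polynomial flux on $\R^5$ and a periodic wave satisfying (D1)--(D3$'$), for which (H3) fails only through one semisimple double characteristic, with the following property. There are $v_0^m\in C_c^\infty$, bounded in $L^1$ and tending to $0$ in every $H^l$, whose solutions blow up in finite time.
\end{theorem}

By parabolic smoothing, a perturbation small in $L^2\cap L^\infty$ is small in $H^s$ at time one. Also, no modulation changes $\|\tilde u\|_{L^\infty}$. Hence, \emph{in dimension one, the hypotheses of \cite{JZ} imply stability up to modulation under small $L^p\cap L^\infty$ perturbations if and only if $p\le2$.}

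\subsection{Discussion and open problems}

The Burgers scaling $W\mapsto\delta W(\delta x,\delta^2t)$ preserves the $L^1$ norm and shrinks $H^s$ norms as $\delta\to0$. So for $d=1$, Theorem \ref{main} covers modulations which, after rescaling, are arbitrarily large solutions of Burgers equations. The exponent $2$ has a different origin. A wave packet of amplitude $\eps$ can drive a three-wave resonance against viscosity only if its wavelength exceeds $\eps^{-1}$. The resonance then takes a time at least $\eps^{-2}$, so the packet must have length at least $\eps^{-2}$, and hence $L^2$ norm at least of order one. This heuristic guides both proofs.

The modulated change of variables and the rescaling of the Jordan block are taken from \cite{JZ}, modulated initial data from \cite{JNRZ}, and mode filters from Schneider \cite{S}. Interaction potentials go back to Glimm \cite{Gl}, and were used for viscous waves by Bianchini and Bressan \cite{BB}. Applied to $L^2$ densities they give bilinear estimates of the kind found in \cite{PV}, which Ifrim and Tataru \cite{IT} used to remove localization assumptions for dispersive equations. A similar space-time integral appears for viscous contact waves in \cite{LL}. Resonant instability of inviscid $3\times3$ systems is due to Joly, M\'etivier and Rauch \cite{JMR}, and blow-up for the complex Burgers equation to Pol\'a\v cik and \v Sver\'ak \cite{PS}. For KdV, Bukieda and de Rijk \cite{BdR} recently proved modulated $H^2$ stability of periodic waves using a conserved energy, which is not available here.

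Theorem \ref{sharp} requires a wave for which the spectral hypotheses can be checked. Stable waves were found numerically in \cite{BJZ}, with other viscosity matrices. We construct one for \eqref{cl} in Section \ref{s:wave}.

Our unstable example is a direct sum of two systems. It would be interesting to characterize, through their Whitham systems, the waves that are unstable for $p>2$. We also leave open the optimal $p$ when $d\ge2$. In those dimensions $L^2$ is critical or subcritical, and the proof of Theorem \ref{main} is much easier.

\medskip\noindent\emph{Notation.} We write $\|\cdot\|_p$ for the $L^p(\R^d)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_{L^p(I)}$ for the space-time norm over a time interval $I$. We set $[g]_p:=\|\cF g\|_{L^{p'}}$, where $1/p+1/p'=1$. Implicit constants depend only on $f$, $\bar u$, $s$ unless stated otherwise, and $\theta>0$ may decrease from line to line.

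\section{Spectral preparation}\label{s:spec}

By (D3$'$), the total eigenprojection $P(\xi)$ for the small eigenvalues of $L_\xi$ is analytic for $|\xi|\le\xi_0$, where $\xi_0<1$ is small \cite{K}. The constant coordinate vectors $\tilde p_1(0),\dots,\tilde p_n(0)$ lie in $\ker L_0^*$ and are orthogonal to $\bar u'\in\ker L_0$. Complete them to a basis of the range of $P(0)^*$ by a real function $\tilde p_0(0)$ with $\langle\tilde p_0(0),\bar u'\rangle=1$. The dual basis $p_k(0)$ of the range of $P(0)$ has $p_0(0)=\bar u'$.

Put $p_k(\xi)=P(\xi)p_k(0)$, and let $\tilde p_k(\xi)$ be the dual basis of the range of $P(\xi)^*$. These functions are real analytic in $\xi$ with values in $C^{s+1}$, and complex conjugation acts on them as $\xi\mapsto-\xi$. Let $\varrho=i\xi$ if $d=1$ and $\varrho=|\xi|$ if $d\ge2$, and define
\[
M_{kl}=\langle\tilde p_k,L_\xi p_l\rangle,\qquad S=\operatorname{diag}(\varrho,1,\dots,1),\qquad \cA=-\varrho^{-1}SMS^{-1}.
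\]
The following is a form of \cite[Lemma 2.1]{JZ}.

\begin{lemma}\label{spec}
Under (H1) and (D3$'$), $\cA$ is analytic up to $\xi=0$, in $\xi$ if $d=1$ and in polar coordinates if $d\ge2$. If also (D2) and (H3) hold, there is an invertible analytic matrix $\Theta(\xi)=\overline{\Theta(-\xi)}$ such that $\Omega:=-\varrho\,\Theta^{-1}\cA\Theta$ satisfies
\begin{equation}\label{Om}
|e^{t\Omega(\xi)}|\lesssim e^{-\theta|\xi|^2t}.
\end{equation}
For $d=1$, $\Omega$ is diagonal with entries
\begin{equation}\label{lam}
\lambda_j(\xi)=-ia_j\xi-b_j\xi^2+(i\xi)^3m_j(\xi),\qquad 0\le j\le n,
\end{equation}
where the $a_j$ are real and distinct, $b_j>0$, and $m_j$ is bounded.
\end{lemma}

\begin{proof}
We have $M_{kl}(0)=0$ if $k\ge1$ or $l=0$. For $k\ge1$, moreover,
\[
\partial_{\xi_j}M_{k0}(0)=i\langle\tilde p_k(0),\,2\delta_{j1}\bar u''-f^j(\bar u)'\rangle=0 .
\]
So every entry of $SMS^{-1}$ is divisible by $\varrho$. By (H3) and compactness of the sphere, the eigenvalues $-\lambda_j/\varrho$ of $\cA$ are uniformly separated for small $|\xi|$. Its eigenprojections are therefore bounded, and (D2) gives \eqref{Om}. For $d\ge2$ take $\Theta=I$.

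For $d=1$ we have $\overline{\cA(\xi)}=\cA(-\xi)$, and (D2) forces the simple eigenvalues $a_j$ of $\cA(0)$ to be real. Take as columns of $\Theta(\xi)$ the eigenprojections of $\cA(\xi)$ applied to real eigenvectors of $\cA(0)$. Then $\overline{\lambda_j(\xi)}=\lambda_j(-\xi)$, so $b_j$ is real. It is positive by (D2).
\end{proof}

\section{Linearized stability estimates}\label{s:lin}

Let $w_0,\nabla\psi_0\in H^s$ and $N\in L^2(0,T;H^s)$. We select a solution of the underdetermined problem
\begin{equation}\label{lin}
(\partial_t-L)(w-\bar u'\psi)=\Div N,\qquad (w,\psi)|_{t=0}=(w_0,\psi_0),
\end{equation}
and estimate
\[
U:=(w,\nabla\psi),\qquad Z:=(U,\nabla U,\psi_t).
\]

\subsection{Decomposition}

Fix a real even $\chi\in C_c^\infty(\{|\xi|<\xi_0\})$ equal to one for $|\xi|\le\xi_0/2$. Suppose for now that $\psi_0\in H^{s+1}$. Let $z_t=Lz+\Div N$ with $z(0)=w_0-\bar u'\psi_0$, and set
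\begin{gather*}
\alpha_k=\chi\langle\tilde p_k,\hat z\rangle,\qquad \cF W=\Theta^{-1}S\alpha,\qquad \hat r=(I-\chi P)\hat z,\qquad \cF\varphi=-\alpha_0,\\
h=e^{t(\Delta-1)}(\psi_0-\varphi(0)),\qquad \psi=\varphi+h,\qquad w=z+\bar u'\psi .
\end{gather*}
Then $W,r,h,\psi,w$ are real, and \eqref{lin} holds. For $k\ge1$ we have $(\delta_{j1}\partial_1+i\xi_j)\tilde p_k=O(|\xi|)$. Integration by parts over a period therefore gives
\begin{equation}\label{sys}
W_t=\Omega(D)W+\varrho(D)\cB N,\qquad \hat r_t=L_\xi\hat r+(I-\chi P)\widehat{\Div N},\qquad h_t=\Delta h-h .
\end{equation}
Here each component of $\cB N$ has Fourier transform
\begin{equation}\label{B}
\langle b(\xi),\hat N(\xi)\rangle=\int e^{-i\xi\cdot y}\,\overline{b(\xi,y_1)}\cdot N(y)\,dy,
\end{equation}
with $b$ bounded, periodic in $y_1$, supported in $\operatorname{supp}\chi$, and smooth in $\xi$ if $d=1$. From the definitions,
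\begin{gather*}
\hat w=\frac{p_0-\bar u'}{\varrho}(\Theta\cF W)_0+\sum_{k\ge1}p_k(\Theta\cF W)_k+\hat r+\widehat{\bar u'h},\\
\cF\nabla\varphi=-\frac{i\xi}\varrho(\Theta\cF W)_0,\qquad \cF\varphi_t=(\cA\Theta\cF W-\Theta\cF\cB N)_0 .
\end{gather*}
Thus
\begin{equation}\label{Z}
Z=\cR W+Z^f+Z^N,\qquad \widehat{\cR W}=\Pi(\xi,x_1)\cF W(\xi),
\end{equation}
where $\Pi$ is bounded in $C^s(x_1)$, and smooth in $\xi$ if $d=1$, while
\[
U^f=(r+\bar u'h,\nabla h),\qquad Z^f=(U^f,\nabla U^f,\Delta h-h),\qquad Z^N=(0,0,-(\Theta(D)\cB N)_0).
\]
Define
\[
F=\|r\|_{H^s}+\|h\|_{H^{s+1}},\qquad F_+=\|r\|_{H^{s+1}}+\|h\|_{H^{s+2}},\qquad E=\|W\|+F .
\]

\subsection{High-frequency bounds}

\begin{proposition}
We have $\|U^f\|_{H^s}+\|Z^f\|_{H^{s-1}}\lesssim F$ and $\|Z^f\|_{H^s}\lesssim F_+$. For $\tau\le t$,
\begin{equation}\label{hf}
F(t)^2+\int_\tau^te^{-\theta(t-t')}F_+^2\,dt'\lesssim e^{-\theta(t-\tau)}F(\tau)^2+\int_\tau^te^{-\theta(t-t')}\|N\|_{H^s}^2\,dt' .
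\end{equation}
\end{proposition}

\begin{proof}
Only the part of \eqref{hf} concerning $r$ needs proof. Both $r$ and its source lie in the invariant subspace $\{g:P\hat g=0\text{ for }|\xi|\le\xi_0/2\}$ of $L^2$. On this subspace $\|e^{tL}\|\lesssim e^{-\theta t}$. For bounded $\xi$ this follows from (D1), sectoriality and compactness, and for large $\xi$ from an energy estimate. Duhamel's formula and Young's inequality give
\[
\int_\tau^te^{\theta t'}\|r\|^2dt'\lesssim e^{\theta\tau}\|r(\tau)\|^2+\int_\tau^te^{\theta t'}\|N\|_{H^1}^2dt' .
\]
Now multiply the energy inequality $\frac d{dt}\|r\|_{H^s}^2+\|r\|_{H^{s+1}}^2\le C\|r\|^2+C\|N\|_{H^s}^2$ by $e^{\theta t}$, with $\theta\le1/2$, and integrate.
\end{proof}

\subsection{Low-frequency bounds}

\begin{proposition}\label{lf}
Let $1\le q\le2\le p\le\infty$, $I=[\tau,T]$, and let $\cF g$ be supported in $|\xi|\le\xi_0$. Then
\begin{gather}
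\sup_I\|W\|+\|\nabla W\|_{L^2(I)}\lesssim\|W(\tau)\|+\|\cB N\|_{L^2(I)},\label{mr}\\
[\varrho(D)^le^{t\Omega(D)}g]_p\lesssim\jap t^{-\frac d2(\frac1q-\frac1p)-\frac l2}[g]_q\qquad(l=0,1),\label{heat}\\
[\cB N]_q\lesssim\|N\|_q,\qquad\|\cR W\|_{W^{s,p}}\lesssim[W]_p\lesssim\|W\|,\label{ops}\\
[W]_\infty^2\lesssim\|W\|\|W_x\|\quad(d=1),\qquad [W]_4^2\lesssim\|W\|\|\nabla W\|\quad(d\ge2),\label{gn}\\
E(0)\lesssim\|(w_0,\nabla\psi_0)\|_{H^s},\qquad [W(0)]_q\lesssim\|(w_0,\nabla\psi_0)\|_q .\label{data}
\end{gather}
If $d=1$, then also $\|\cB N\|_q\lesssim\|N\|_q$ and $\|W(0)\|_q\lesssim\|(w_0,\psi_0')\|_q$.
\end{proposition}

\begin{proof}
Bound \eqref{mr} follows from \eqref{Om} and Young's inequality in time at each fixed $\xi$, and \eqref{heat} from H\"older's inequality. In \eqref{ops}, interpolate between Parseval's identity and the trivial cases $q=1$, $p=\infty$. For $d=1$, the operator \eqref{B} has kernel $O((1+|x-y|)^{-2})$, so it is bounded on $L^q$. For \eqref{gn}, split at $|\xi|=\|\nabla W\|/\|W\|\le1$ and apply H\"older's inequality to each part.

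For the data, put $\psi_0^\flat=\chi(D)\psi_0$ and $y=w_0-\bar u'(\psi_0-\psi_0^\flat)$. We have $\|\psi_0-\psi_0^\flat\|_{H^{s+1}}\lesssim\|\nabla\psi_0\|_{H^s}$ and $\|\psi_0-\psi_0^\flat\|_q\lesssim\|\nabla\psi_0\|_q$. At $t=0$,
\begin{align*}
S\alpha&=\chi S\langle\tilde p,\hat y\rangle-\chi S\langle\tilde p,\bar u'\rangle\,\cF\psi_0^\flat,\\
\hat r&=(I-\chi P)\hat y-(I-\chi P)\bar u'\,\cF\psi_0^\flat,\\
\cF h&=\cF(\psi_0-\psi_0^\flat)+\chi\langle\tilde p_0,\hat y\rangle+(1-\chi\langle\tilde p_0,\bar u'\rangle)\cF\psi_0^\flat .
\end{align*}
Each coefficient of $\cF\psi_0^\flat$ is $O(|\xi|)$, and is smooth if $d=1$. The terms $\chi\langle\tilde p,\hat y\rangle$ have the form \eqref{B}. The bounds on the data follow.
\end{proof}

By these estimates, $(W,r,h)$ and $Z$ depend linearly and continuously on $(w_0,\nabla\psi_0,N)$. Since $L\bar u'=0$, the equation in \eqref{lin} involves only derivatives of $\psi$. Gradients of $H^{s+1}$ functions are dense among gradient fields in $H^s$. Hence \eqref{lin}, \eqref{sys}, \eqref{Z} and all the estimates extend to any $\psi_0$ with $\nabla\psi_0\in H^s$, with $\psi:=\psi_0+\int_0^t\psi_t$.

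\section{Nonlinear perturbation equations}

\subsection{Conservative form}

Write $\psi_j=\partial_{x_j}\psi$ and $J=1+\psi_1$. We take as unknown $w=Jv$, so that
\begin{equation}\label{cov}
\tilde u(x+\psi(x,t)e_1,t)=u(x,t):=\bar u+w/J .
\end{equation}

\begin{lemma}
For $U$ small in $L^\infty$, equation \eqref{cl} for $\tilde u$ is equivalent to the equation in \eqref{lin} with $N=\mathcal N(x_1,Z)$. Here $\mathcal N$ is a finite sum of terms $c(x_1,U)U_aZ_b$, where $U_a$, $Z_b$ are components of $U$, $Z$, and $c\in C^s$ is periodic in $x_1$. For $U,U'$ small in $H^s$,
\begin{equation}\label{lip}
\|\mathcal N(Z)-\mathcal N(Z')\|_{H^s}\lesssim\|(U,U')\|_{H^s}\|Z-Z'\|_{H^s}+\|(Z,Z')\|_{H^s}\|U-U'\|_{H^s}.
\end{equation}
\end{lemma}

\begin{proof}
Changing variables in the weak formulation turns \eqref{cl} into
\[
(Ju)_t-\partial_1(\psi_tu)+\sum_j\big(\partial_j(J\Phi^j)-\partial_1(\psi_j\Phi^j)\big)=0,\qquad \Phi^j=f^j(u)-\partial_ju+\frac{\psi_j}J\partial_1u .
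\]
The first two terms equal $(w-\bar u'\psi)_t-\partial_1(\psi_tw/J)$. The sum vanishes at $U=0$. Because $A^1\bar u'=\bar u''$, its linear part is
\[
-Lw+\sum_j\partial_j(\psi_j\bar u')-\sum_{j\ge2}\psi_jA^j\bar u'=-L(w-\bar u'\psi).
\]
The fluxes have the form $G_0(x_1,U)+G_1(U)(\nabla U,\psi_t)$, with $G_0\in C^{s+2}$ and $G_1$ smooth. Taylor's formula gives the form of $\mathcal N$. Applied to the first derivatives of the fluxes it gives \eqref{lip}, since $H^s$ is an algebra on which multiplication by $c(x_1,U)$ is bounded, by the Moser inequalities.
\end{proof}

We solve $N=\mathcal N(Z)$ for the unknown $N$, with $Z$ given by Section \ref{s:lin}. On $[\tau,\tau+1]$ the linear estimates give
\[
\|U\|_{L^\infty H^s}+\|Z\|_{L^2H^s}\lesssim E(\tau)+\|N\|_{L^2H^s}.
\]
If $E(\tau)$ is small, \eqref{lip} makes $N\mapsto\mathcal N(Z)$ a contraction on the ball of radius $E(\tau)$ in $L^2H^s$. So the solution continues, with $E$ continuous, as long as $E$ stays small. Formula \eqref{cov} then defines a bounded continuous weak solution of \eqref{cl}, and such solutions are unique. Note that $E(0)\lesssim E_0$.

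\subsection{Nonlinear damping estimate}

\begin{lemma}\label{damp}
As long as $E$ is small, we have $\mathcal E+\|Z\|\lesssim E$ and
\begin{gather}
\|N\|_1\lesssim E^2,\qquad \|N\|\lesssim[W]_4^2+EF,\label{N}\\
F(t)^2\lesssim e^{-\theta(t-\tau)}F(\tau)^2+\int_\tau^te^{-\theta(t-t')}[W]_4^4\,dt' .\label{F}
\end{gather}
\end{lemma}

\begin{proof}
Insert \eqref{Z} in $\mathcal N$. Since $\|U\|_{H^s}\lesssim E$ and $\|Z^N\|_{H^s}\lesssim\|N\|$, we obtain from \eqref{ops}
\[
\|N\|\lesssim[W]_4^2+E(F+\|N\|),\qquad \|N\|_{H^s}\lesssim[W]_4^2+E(F_++\|N\|).
\]
Absorb $E\|N\|$. The first bound gives $\|Z\|_{H^{s-1}}\lesssim E$, and hence \eqref{N}. Substituting the second in \eqref{hf} and absorbing $EF_+$ gives \eqref{F}.
\end{proof}

It remains to prove parts (i) and (ii) of Theorem \ref{main} for $E$ in place of $\mathcal E$. We put $\gamma=\frac d2(\frac1q-\frac12)$.

\section{Nonlinear stability in dimension one}

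In this section $d=1$, the indices $j,k,l$ label the $n+1$ components of $W$, and $\cL_j=\partial_t+a_j\partial_x-b_j\partial_x^2$.

\subsection{Reduction to coupled Burgers equations}

\begin{lemma}
There are real constants $c_{jk}$ such that, while $E$ is small,
\begin{equation}\label{burg}
\cL_jW_j=\partial_x\Big(\sum_kc_{jk}W_k^2+G_j\Big),\qquad G_j=g_j+m_j(D)\partial_x^2W_j,
\end{equation}
where $g_j:=(\cB N)_j-\sum_kc_{jk}W_k^2$ satisfies
\begin{equation}\label{g}
\|g\|_1\lesssim E^2,\qquad\|g\|\lesssim\sum_{k\ne l}\|W_kW_l\|+E\|W_x\|+F^2 .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{burg} restates \eqref{sys} and \eqref{lam}. The $L^1$ bound follows from \eqref{N}.

Let $Z^0=\Pi(0,x)W$ and $\mu=[W]_\infty+F\lesssim E$. Then $\|U\|_\infty+\|Z^0\|_\infty\lesssim\mu$, so $\|N\|\lesssim\mu E$. Since $\Pi$ is smooth in $\xi$, \eqref{Z} gives $\|Z-Z^0\|\lesssim\|W_x\|+\mu$. Let $N^0$ be obtained from $\mathcal N$ by replacing each $c(x,U)U_aZ_b$ with $c(x,0)U^0_aZ^0_b$. By \eqref{gn},
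\[
\|N-N^0\|\lesssim\mu^2\|Z\|+\mu\|Z-Z^0\|\lesssim\mu^2+E\|W_x\|\lesssim E\|W_x\|+F^2 .
\]
Now $N^0$ is a sum of terms $c(x)W_kW_l$ with $c$ real and periodic, and $\cF(W_kW_l)$ is supported in $|\xi|\le2\xi_0<\pi$. So $\cB$ acts on such a term by applying the smooth Fourier multiplier $\langle b(\xi),c\rangle$ to $W_kW_l$. Replacing this multiplier by its real value at $\xi=0$ costs $O(\|\partial_x(W_kW_l)\|)=O(E\|W_x\|)$ in $L^2$. The terms with $k=l$ define the $c_{jk}$.
\end{proof}

For $I=[\tau,T]$ set
\[
X=\sup_IE+\|W_x\|_{L^2(I)}+\sum_{k\ne l}\|W_kW_l\|_{L^2(I)},
\]
and suppose that $X$ is small. Since $[W]_4^4\lesssim[W]_\infty^2\|W\|^2\lesssim E^3\|W_x\|$, estimate \eqref{F} gives
\begin{equation}\label{FX}
\sup_IF\lesssim F(\tau)+X^2,\qquad\|F^2\|_{L^2(I)}\lesssim X^2 .
\end{equation}
In particular $\|G_j\|_{L^2(I)}\lesssim X$.

\subsection{Interaction estimate}

For $0<\delta\le\infty$ we use the convex entropy
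\[
\eta_\delta(V)=\begin{cases}V^2,&|V|\le\delta,\\ 2\delta|V|-\delta^2,&|V|>\delta.\end{cases}
\]
It satisfies $(\eta_\delta')^2\le4\eta_\delta$, $0\le\eta_\delta''\le2$, and $\eta_\delta(CV)\le C^2\eta_\delta(V)$ for $C\ge1$.

\begin{proposition}\label{inter}
Let $X$ be small. Let $V\in C(I;L^2)$ be real, with $\cF V$ supported in $|\xi|\le2\xi_0$, and suppose that
\[
\cL_jV=\partial_x\Big(cV^2+\sum_{k\ne j}c_{jk}W_k^2+G\Big),
\]
where either $c=0$, or $V=W_j$ and $c=c_{jj}$. Put $B_0=\int\eta_\delta(V(\tau))\,dx+\|G\|_{L^2(I)}^2+X^4$. Then, uniformly in $\delta$ and $I$,
\begin{align*}
H&:=\sup_I\int\eta_\delta(V)\,dx+\int_I\!\int\eta_\delta''(V)V_x^2\,dx\,dt\lesssim B_0,\\
Q^2&:=\sum_{k\ne j}\int_I\!\int\eta_\delta(V)W_k^2\,dx\,dt\lesssim X^2B_0 .
\end{align*}
\end{proposition}

\begin{proof}
Write $\eta=\eta_\delta$, $\rho=\eta(V)$ and $B=B_0+XQ$. Multiplying the equation by $\eta'(V)$ gives
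\begin{equation}\label{ent}
\rho_t+(a_j\rho-b_j\rho_x+\Gamma)_x=\Sigma,
\end{equation}
where
\begin{align*}
\Gamma&=-2c\int_0^Vy\,\eta'(y)\,dy-\eta'(V)G,\\
\Sigma&=-\eta''(V)V_x(b_jV_x+G)+2\eta'(V)\sum_{k\ne j}c_{jk}W_k\partial_xW_k .
\end{align*}
Thus $|\Gamma|\lesssim X\rho+\sqrt\rho\,|G|$. The last term of $\Sigma$ has $L^1(I)$ norm $O(XQ)$. Integrating \eqref{ent} and using Young's inequality, we get
\[
H+\|\Sigma\|_{L^1(I)}\lesssim B .
\]
Since $V$ is its own convolution with a fixed Schwartz function, Jensen's inequality also gives $\|\rho\|_\infty\lesssim\|\rho\|_1\lesssim B$.

Fix $k\ne j$. The density $\tilde\rho=W_k^2$ satisfies \eqref{ent} with $a_k,b_k$ in place of $a_j,b_j$, and with
\[
|\tilde\Gamma|\lesssim X\tilde\rho+|W_k||G_k|,\qquad \sup_I\|\tilde\rho\|_{L^1\cap L^\infty}+\|\tilde\Sigma\|_{L^1(I)}\lesssim X^2 .
\]
The potential $\mathcal I(t)=\iint_{x<y}\rho(x)\tilde\rho(y)\,dx\,dy$ is $O(BX^2)$. After one integration by parts in the viscous term,
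\begin{align*}
\mathcal I'={}&(a_k-a_j)\int\rho\tilde\rho-(b_j+b_k)\int\rho\tilde\rho_x+\int(\rho\tilde\Gamma-\Gamma\tilde\rho)\\
&+\iint_{x<y}\big(\Sigma(x)\tilde\rho(y)+\rho(x)\tilde\Sigma(y)\big).
\end{align*}
Integrate over $I$. The last line contributes $O(BX^2)$. The second and third terms contribute at most a constant times
\[
XQ^2+\int_I\!\int\sqrt\rho\,|W_k|\Big(\sqrt\rho\,\big(|\partial_xW_k|+|G_k|\big)+|W_k||G|\Big)\lesssim XQ^2+QXB^{1/2}.
\]
Since $a_k\ne a_j$, summing over $k$ gives $Q^2\lesssim BX^2+XQ^2+QXB^{1/2}$. Hence $Q^2\lesssim X^2B$. Then $B\le B_0+CX^2B^{1/2}$, so $B\lesssim B_0$.
\end{proof}

\subsection{Nonlinear iteration}

\begin{proposition}\label{stab}
If $E_0$ is small, the solution is global, and for every $\tau\ge0$,
\begin{equation}\label{tail}
\sup_{t\ge\tau}E(t)+\|W_x\|_{L^2(\tau,\infty)}\lesssim E(\tau),\qquad\|g\|_{L^2(\tau,\infty)}\lesssim E(\tau)^2 .
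\end{equation}
\end{proposition}

\begin{proof}
Suppose that $X$ is small. Proposition \ref{inter} with $V=W_j$ and $\delta=\infty$ gives $\|W_jW_k\|_{L^2(I)}\lesssim X^2$ for $j\ne k$. Hence $\|g\|_{L^2(I)}\lesssim X^2$ by \eqref{g} and \eqref{FX}. By Parseval's identity and (D2),
\[
\frac12\frac d{dt}\|W_j\|^2+\theta\|\partial_xW_j\|^2\le2\sum_{k\ne j}c_{jk}\int W_jW_k\,\partial_xW_k-\int g_j\,\partial_xW_j .
\]
The right side has $L^1(I)$ norm $O(X^3)$. Together with \eqref{FX} this gives
\[
X\lesssim E(\tau)+X^{3/2}.
\]
Now $X$ is continuous in $T$ and equals $E(\tau)$ at $T=\tau$. So $X\lesssim E(\tau)$ for all $T$, provided $E(\tau)$ is small. Taking $\tau=0$ gives global existence and $E\lesssim E_0$. The argument then applies to every $\tau$.
\end{proof}

\subsection{Convergence}

Define
\[
\mathcal K_t(y)=\inf_{y=y'+y''}\big(t^{-1/4}\|y'\|_1+\|y''\|\big),\qquad \mathcal D(\tau)=E(\tau/2)^2+\jap\tau^{-1/2}E_0 .
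\]
For $y\in L^2$ we have $\mathcal K_t(y)\to0$ as $t\to\infty$. Splitting $y$ at the height $\|y\|_qt^{-1/(2q)}$ shows that $\mathcal K_t(y)\le2t^{-\gamma}\|y\|_q$.

\begin{lemma}\label{Klem}
For $\tau\ge0$ and $t\ge\max(1,4\tau)$,
\begin{equation}\label{Kest}
\|G_j\|_{L^2(\tau,\infty)}\lesssim\mathcal D(\tau),\qquad E(t)\lesssim\mathcal K_t(W(\tau))+\mathcal D(\tau).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tail} there is $\tau'\in[\tau/2,\tau]$ with $\|W_x(\tau')\|\lesssim\jap\tau^{-1/2}E_0$. Also $\|\partial_x\cB N\|\lesssim E\|W_x\|+\|g\|$, which has $L^2(\tau',\infty)$ norm $O(E(\tau/2)^2)$. Applying \eqref{mr} to $W_x$ gives $\|W_{xx}\|_{L^2(\tau,\infty)}\lesssim\mathcal D(\tau)$. This proves the first bound.

Let $\beta=\mathcal K_t(W(\tau))+\mathcal D(\tau)$, which we may assume positive. Let $\delta=C_1t^{-1/4}\beta$ with $C_1\ge1$. Since $\eta_\delta(y'+y'')\le4\delta|y'|+2|y''|^2$, Proposition \ref{inter} on $[\tau,t]$ gives $H\lesssim C_1\beta^2$ for each $W_j$.

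Put $\phi_j=\min(|W_j|,\delta)$. Then $\|\phi_j\|^2\lesssim C_1\beta^2$ throughout, and at some time $t'\in[t/2,t]$ we have $\sum_j\|\partial_x\phi_j\|^2\lesssim C_1\beta^2/t$. At that time
\[
\|\phi_j\|_\infty^4\le\|\phi_j\|^2\|\partial_x\phi_j\|^2\lesssim C_1^2\beta^4/t=\delta^4/C_1^2 .
\]
For a large fixed $C_1$ this forces $|W_j(t')|<\delta$ everywhere. Hence $\|W_j(t')\|^2=\int\eta_\delta(W_j(t'))\lesssim\beta^2$. Finally $F(t')\lesssim\mathcal D(\tau)$ by \eqref{F}, and $E(t)\lesssim E(t')$ by \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) for $d=1$]
The uniform bound is Proposition \ref{stab}. Let $t\to\infty$ and then $\tau\to\infty$ in \eqref{Kest}. This gives $\limsup E\lesssim(\limsup E)^2$. Since $E$ is small, $E(t)\to0$.
\end{proof}

\subsection{Decay rates}

We estimate $\mathcal K_t(W(\tau))$ by comparing each $W_j$ with a solution of the scalar Burgers equation.

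\begin{lemma}
Let $t\ge64$, $0\le\kappa\le\frac14$ and $\frac12\le\vartheta\le1$. Suppose that $E(t')\le K\jap{t'}^{-\kappa}$ on $[0,t]$, and put $K_1=K^2+E_0$. Then
\begin{equation}\label{rec}
E(t)\lesssim\min(E_0,E_qt^{-\gamma})+K_1t^{-\kappa(\frac12+\vartheta)}+K_1(K+K_1)\,t^{-\frac14}\!\!\sum_{1\le2^m\le t^\vartheta}\!\!2^{\frac m2(1-5\kappa)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ and write $W_j=V+Y$, where
\[
\cL_jY=\partial_x\Big(\sum_{k\ne j}c_{jk}W_k^2+g_j\Big)+m_j(D)\partial_x^3W_j,\qquad Y(0)=0 .
\]
Then $\cL_jV=c_{jj}\partial_x\big(V^2+Y(2W_j-Y)\big)$. Let $V^0$ solve $\cL_jV^0=c_{jj}\partial_x((V^0)^2)$ with data $W_j(0)$. Its $L^q$ and $L^2$ norms do not increase, so at all times
\begin{equation}\label{V0}
\mathcal K_t(V^0)\lesssim\min(E_0,E_qt^{-\gamma}).
\end{equation}
By $L^1$ contraction for scalar viscous conservation laws,
\begin{equation}\label{contr}
\|(V-V^0)(\tau)\|_1\lesssim\|\partial_x(Y(2W_j-Y))\|_{L^1(0,\tau)} .
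\end{equation}

Given $1\le\sigma\le t$, split $Y=Y_1+Y_2+Y_3$. Here $Y_1$ and $Y_2$ are generated by the first and second source terms during $[0,\sigma]$, and $Y_3$ by both terms after time $\sigma$. For $t'\ge2\sigma$ and $l=0,1$, the heat kernel bounds and \eqref{g} give
\begin{equation}\label{Y12}
\begin{gathered}
\|Y_1(t')\|_1+(t')^{\frac14+\frac l2}\|\partial_x^lY_1(t')\|\lesssim K^2\sigma^{1-2\kappa}(t')^{-\frac12},\\
(t')^{\frac l2}\|\partial_x^lY_2(t')\|\lesssim E_0\sigma(t')^{-\frac32}\le E_0(t')^{-\frac12}.
\end{gathered}
\end{equation}
Proposition \ref{inter} with $c=0$, $\delta=\infty$, together with Lemma \ref{Klem}, gives
\begin{equation}\label{Y3}
\sup\|Y_3\|+\|\partial_xY_3\|_{L^2(\sigma,\infty)}\lesssim\mathcal D(\sigma)\lesssim K_1\sigma^{-2\kappa}.
\end{equation}

On $I_m=[2^m,2^{m+1}]$, with $16\le2^m\le t$, choose $\sigma=2^{3m/4}$. Then \eqref{Y12}, \eqref{Y3} and \eqref{tail} yield
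\[
\sup_{I_m}\|Y\|+\|Y_x\|_{L^2(I_m)}\lesssim K_12^{-3\kappa m/2},\qquad \sup_{I_m}\|W\|+\|W_x\|_{L^2(I_m)}\lesssim K2^{-\kappa m}.
\]
On $[0,16]$ the same bounds hold with $m=0$, by Proposition \ref{inter} applied to $Y$ from time zero. By the Cauchy--Schwarz inequality, \eqref{contr} therefore gives
\begin{equation}\label{VV}
\|(V-V^0)(\tau)\|_1\lesssim K_1(K+K_1)\sum_{1\le2^m\le\tau}2^{\frac m2(1-5\kappa)},\qquad 1\le\tau\le t .
\end{equation}

Now take $\tau=t^\vartheta/4$, and split $Y(\tau)$ using $\sigma=t^{1/4+\vartheta/2}/8\in[1,\tau/2]$. Since $t^{-1/4}\sigma\tau^{-1/2}\le1$, bounds \eqref{Y12} and \eqref{Y3} give
\[
\mathcal K_t(Y(\tau))+\mathcal D(\tau)\lesssim K_1\sigma^{-2\kappa}\lesssim K_1t^{-\kappa(\frac12+\vartheta)} .
\]
Insert this, \eqref{V0} and \eqref{VV} in \eqref{Kest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) for $d=1$]
We first obtain some positive rate. Choose $\kappa\in(0,\gamma/2]$ so that $R^{\kappa/\gamma}\le2$, and let $K_0=E_0^{1-\kappa/\gamma}E_q^{\kappa/\gamma}$. Then
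\[
E_0\le K_0\le\min(E_q,2\eps_0^{1/2}),\qquad\min(E_0,E_qt^{-\gamma})\le K_0t^{-\kappa}.
\]
Take $\vartheta=\frac12$. The sum in \eqref{rec} is $O(t^{1/4-\kappa})$ uniformly in $\kappa$, as one sees by treating $\kappa\le\frac1{10}$ and $\kappa\ge\frac1{10}$ separately. So $\zeta(t)=\sup_{t'\le t}\jap{t'}^\kappa E(t')$ satisfies $\zeta\lesssim K_0+\zeta^2$ while $\zeta\le1$, with a constant independent of $q$, $R$ and $\kappa$. By continuity, $\zeta\lesssim K_0\le E_q$.

We now improve the rate, allowing constants to depend on $q$ and $R$. Suppose that $E\lesssim E_q\jap t^{-\kappa}$ with $0<\kappa<\gamma$. If $\kappa\le\frac15$, take $\vartheta=\frac12+\frac\kappa4$. The last term of \eqref{rec} is then $O(E_qt^{-9\kappa/8}\log t)$, so $\kappa$ may be replaced by $\min(\gamma,\kappa+\kappa^2/4)$. After finitely many steps, either $\kappa=\gamma$ or $\kappa>\frac15$. In the second case take $\vartheta=1$. The sum is bounded, and
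\[
E(t)\lesssim E_q(t^{-\gamma}+t^{-3/10}+t^{-1/4})\lesssim E_qt^{-\gamma}.\qedhere
\]
\end{proof}

\section{Higher dimensions and $L^p$ bounds}

\begin{proof}[Proof of Theorem \ref{main}(i)--(ii) for $d\ge2$]
On $I=[\tau,T]$ let $X=\sup_IE+\|\nabla W\|_{L^2(I)}+\|F\|_{L^2(I)}$. By \eqref{gn} and \eqref{N}, both $[W]_4^2$ and $N$ have $L^2(I)$ norm $O(X^2)$. So \eqref{mr} and \eqref{F} give $X\lesssim E(\tau)+X^2$. As before, the solution is global and $X\lesssim E(\tau)$ for all $\tau$ and $T$. The same estimates give
\[
E(t)\lesssim\|e^{(t-\tau)\Omega(D)}W(\tau)\|+e^{-\theta(t-\tau)}E_0+E(\tau)^2 .
\]
The first term tends to zero as $t\to\infty$, by dominated convergence. Hence $\limsup E\lesssim(\limsup E)^2$, which proves (i).

For (ii), take $\tau=t/2$, expand $W(t/2)$ by Duhamel's formula, and put $\zeta(t)=\sup_{t'\le t}\jap{t'}^\gamma E(t')$. By \eqref{heat} and \eqref{N},
\[
E(t)\lesssim(E_q+E_0\zeta(t))\jap t^{-\gamma}+E_0\zeta(t)\jap t^{-\frac d4-\frac12}\int_0^{t/2}\jap{t'}^{-\gamma}dt' .
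\]
Since $d\ge2$ and $\gamma\le d/4$, the last term is $O(E_0\zeta\jap t^{-\gamma})$, uniformly in $q$. Thus $\zeta\lesssim E_q+E_0\zeta$, and $\zeta\lesssim E_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $d\ge1$, and allow constants to depend on $R$. By (ii) and Lemma \ref{damp}, $F+\|N\|_1\lesssim E_1\jap t^{-d/2}$. For $a\in\{1,2\}$, \eqref{heat} gives
\[
[W(t)]_p\lesssim E_1\jap t^{-\frac d2(1-\frac1p)}+\int_{t/2}^t\jap{t-t'}^{-\frac12-\frac d2(\frac1a-\frac1p)}\|N(t')\|_a\,dt' .
\]
If $d\ge2$, the choice $a=1$ gives $[W]_\infty\lesssim E_1\jap t^{-d/2}$. If $d=1$, it gives $[W]_4\lesssim E_1\jap t^{-3/8}$. Then $\|N\|\lesssim E_1\jap t^{-3/4}$ by \eqref{N}, and $a=2$ gives $[W]_\infty\lesssim E_1\jap t^{-1/2}$.

In \eqref{Z} we have $\|U^f\|_\infty\lesssim F$ and $\|Z^N\|_\infty\lesssim\|N\|_1$, and $\|h_t\|_\infty\lesssim e^{-t}E_0$ for $t\ge1$. This proves the first claim for $p=\infty$. Interpolation with (ii) gives the other $p$.

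Now let $\psi_0=0$, so that $\psi=\varphi+h$ with $\cF\varphi=-\varrho^{-1}(\Theta\cF W)_0$. The contribution of $N$ to $\|\varphi\|_\infty$ is at most
\[
C\int_0^t\jap{t-t'}^{-d/2}\|N\|_1\,dt'\lesssim E_1\jap t^{(1-d)/2}.
\]
For $d\ge2$, the data contribute at most $CE_1\int_{|\xi|\le\xi_0}|\xi|^{-1}e^{-\theta|\xi|^2t}d\xi\lesssim E_1\jap t^{(1-d)/2}$. For $d=1$, they contribute an $H^1$ function with derivative $-\sum_jk_j*W_j(0)$. Here $\cF k_j=\tilde\chi\Theta_{0j}e^{t\lambda_j}$, for a cutoff $\tilde\chi$ equal to one on $\operatorname{supp}\chi$. Since
\[
\|k_j\|_1^2\lesssim\|\cF k_j\|\,\|\partial_\xi(e^{ia_j\xi t}\cF k_j)\|\lesssim1,
\]
that function is $O(E_1)$ in $L^\infty$. Finally, $\|\tilde u-\bar u\|_\infty\lesssim\|v\|_\infty+\|\psi\|_\infty$.
\end{proof}

\section{Sharpness in dimension one}

In this section the period is $2\pi$. Rescaling to period one only multiplies the flux by a constant.

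\subsection{An explicit stable wave}\label{s:wave}

For $(z,\rho)\in\mathbb C\times\R\cong\R^3$ and a parameter $\nu\in\R$, consider
\begin{equation}\label{ex}
\begin{aligned}
z_t+\big((\rho+i(3-2|z|^2))z\big)_x&=z_{xx},\\
\rho_t+\tfrac12\big((1-|z|^2)(1-\nu\Re(z^2))\big)_x&=\rho_{xx}.
\end{aligned}
\end{equation}

\begin{proposition}\label{wave}
For small $\nu\ne0$, the steady solution $(e^{ix},0)$ of \eqref{ex} satisfies (D1)--(D3$'$) and (H3). Its characteristic speeds are $\pm\frac12+O(\nu)$ and $\pm\frac\nu5+O(\nu^2)$.
\end{proposition}

\begin{proof}
Writing $z=e^{ix}(1+\alpha+i\beta)$ and linearizing, we find
\begin{gather*}
\alpha_t=\partial_xF_1-F_2,\qquad\beta_t=\partial_xF_2+F_1,\qquad\rho_t=\partial_xF_3,\\
F_1=\alpha_x-\rho,\qquad F_2=\beta_x+4\alpha,\qquad F_3=\rho_x+(1-\nu\cos2x)\alpha .
\end{gather*}
In the original variables, $v_x-Av=(e^{ix}(F_1+iF_2),F_3)$.

\emph{Case $\nu=0$.} The coefficients are constant, and $L_\xi$ splits over the frequencies $\kappa\in\xi+\mathbb Z$. With $k=\kappa^2$, the characteristic polynomial is
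\[
\lambda^3+(3k+4)\lambda^2+k(3k+2)\lambda+k(k-1)^2 .
\]
Since $(3k+4)(3k+2)>(k-1)^2$, the Routh--Hurwitz criterion puts all roots in $\Re\lambda<0$ unless $k\in\{0,1\}$. At those values the polynomial is $\lambda^2(\lambda+4)$ and $\lambda(\lambda^2+7\lambda+5)$, respectively. The four small eigenvalues are
\[
\pm\tfrac i2\xi-\tfrac7{32}\xi^2+O(\xi^3)\quad(\kappa=\xi),\qquad -\tfrac45\xi^2+O(\xi^3)\quad(\kappa=\xi\pm1).
\]
So (D1)--(D3$'$) hold, but the speed $0$ is double.

\emph{Case of small $\nu\neq0$.} By continuity of the spectrum, only the four small eigenvalues for small $\xi$ need attention. The eigenvalue $0$ of $L_0$ always has multiplicity at least $n+1=4$, because the constants in $\ker L_0^*$ are orthogonal to $\bar u'$. So (D3$'$) persists, and the construction of Section \ref{s:spec} can be made analytic in $\nu$.

The coefficients have period $\pi$, so $L_\xi$ preserves the spans of the even and of the odd Fourier modes of $(\alpha,\beta,\rho)$. The function $\bar u'$ and the constants in $\rho$ are even in this sense, and the constants in $z$ are odd. Choosing $\tilde p_0$ even, we get $\cA=\cA_{\rm ev}\oplus\cA_{\rm od}$, with $2\times2$ blocks. The eigenvalues of $\cA_{\rm ev}$ are simple, analytic in $(\xi,\nu)$, and real at $\xi=0$. They give speeds $\pm\frac12+O(\nu)$ and $\Re\lambda=(-\frac7{32}+O(|\xi|+|\nu|))\xi^2$.

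The odd block of $M$ vanishes at $\xi=0$. Differentiating it in $\xi$ shows that $\cA_{\rm od}(0,\nu)$ sends the mean $m\in\mathbb C\cong\R^2$ of an odd element $v\in\ker L_0$ to the mean $q$ of $Av$. For such $v$, the function $v_x-Av$ is constant. So $e^{ix}(F_1+iF_2)=-q$ and $F_3=0$, whence
\begin{equation}\label{mathieu}
\alpha''+(1-\nu\cos2x)\alpha=q_1\sin x-q_2\cos x .
\end{equation}
At $\nu=0$, periodicity forces $q=0$. Then $\beta=4\alpha'$ and $\alpha=\frac25(m_1\cos x+m_2\sin x)$. Projecting \eqref{mathieu} on $\sin x$ and $\cos x$ now gives
\[
\cA_{\rm od}(0,\nu)=\frac\nu5\left(\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\nu)\right).
\]
This real matrix has real eigenvalues $\pm\frac\nu5+O(\nu^2)$, and is diagonalizable with bounded condition number as $\nu\to0$. At $\nu=0$ the modes $\kappa=\xi\pm1$ decouple, so $\cA_{\rm od}(\xi,0)=-\frac45i\xi I+O(\xi^2)$. Therefore
\[
-i\xi\cA_{\rm od}(\xi,\nu)=-i\xi\cA_{\rm od}(0,\nu)-\tfrac45\xi^2I+O\big(\xi^2(|\xi|+|\nu|)\big).
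\]
Diagonalize the first term and apply Gershgorin's theorem. This gives $\Re\lambda\le-\xi^2/2$ for $(\xi,\nu)$ in a fixed neighborhood of the origin.
\end{proof}

Fix such a $\nu$. Adjoin to \eqref{ex} a decoupled system $y_t+g(y)_x=y_{xx}$, at the state $y=0$, where $dg(0)$ is diagonal with entries $a$. This adds the eigenvalues $-ia\kappa-\kappa^2$, $\kappa\in\xi+\mathbb Z$. So the wave $(e^{ix},0,0)$ of the enlarged system satisfies (D1)--(D3$'$), and the numbers $a$ are added to its speeds. We perturb only the $y$ components.

\subsection{Resonant instability}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Adjoin the system
\begin{equation}\label{res}
\partial_ty_0=\partial_x^2y_0,\qquad \partial_tY+\partial_x\left(\begin{pmatrix}1&y_0\\y_0&-1\end{pmatrix}Y\right)=\partial_x^2Y,\qquad Y=(y_1,y_2).
\end{equation}
Its speeds $0,\pm1$ differ from those of Proposition \ref{wave}, so (H3) holds. Given $y_0$, the equation for $Y$ is linear with real coefficients. Solutions are therefore global, and we may use complex $Y$.

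For small $\eps>0$ define $\Lambda,k,T,\ell$ by
\[
\Lambda=\log(1/\eps),\qquad k=\eps\Lambda^{-2},\qquad e^{k\eps T}=\frac1{\eps\Lambda},\qquad\ell=\Lambda^2T .
\]
Then $k\eps T\le\Lambda$, $k^2T\le1/\Lambda$ and $\ell\le\Lambda^5\eps^{-2}$. Let $\mu(t)=\eps e^{-4k^2t}$, and let $a'=(k\mu-k^2)a$ with $a(0)=1$. On $[0,T]$ we have $e^{-5}e^{k\eps t}\le a(t)\le e^{k\eps t}$. Set
\[
y_0^*=2\mu\cos2kx,\qquad Y^*=a\,e^{-ikt}\Big(e^{ikx}-\tfrac{3i}4\mu e^{-3ikx},\ \ ie^{-ikx}+\tfrac34\mu e^{3ikx}\Big).
\]
The function $y_0^*$ solves the heat equation. Substitute $(y_0^*,Y^*)$ in the second equation of \eqref{res}. The terms of size $k\mu a$ cancel: at frequencies $\pm k$ by the choice of $a$, and at frequencies $\pm3k$ by the choice of the correctors. The residual is $O(k\eps^2a)$.

Let $\zeta\in C_c^\infty$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-2,2]$. Let $(y_0,Y)$ solve \eqref{res} with data $\zeta(x/\ell)(y_0^*,Y^*)|_{t=0}$. By the maximum principle, $|y_0|\le2\eps$ and $|\partial_xy_0|\le4k\eps+C/\ell$. By the heat kernel bounds, $y_0-y_0^*$ and its $x$-derivative are $O(e^{-\Lambda^2})$ for $|x|\le\ell$, $t\le T$.

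Let $\|\cdot\|_\omega$ be the $L^2$ norm for the probability density $\omega=(\pi T)^{-1}\operatorname{sech}(x/T)$. We have $|\omega'|+|\omega''|\lesssim\omega/T$, and the set $|x|>\ell$ has mass $O(e^{-\Lambda^2})$. So $Y^*$ solves the equation for $Y$, with the true coefficient $y_0$, up to a residual of $\omega$-norm $O(k\eps^2a)$. The matrix in \eqref{res} is symmetric, so the energy estimate gives
\[
\frac d{dt}\|Y-Y^*\|_\omega\le\Big(2k\eps+\frac CT\Big)\|Y-Y^*\|_\omega+Ck\eps^2e^{k\eps t}.
\]
The initial error is $O(e^{-\Lambda^2/2})$. Hence
\[
\|(Y-Y^*)(T)\|_\omega\lesssim\eps e^{2k\eps T}=\Lambda^{-1}e^{k\eps T}.
\]
Since $|Y^*(T)|\gtrsim e^{k\eps T}$ everywhere, we conclude that $\|Y(T)\|_\infty\gtrsim(\eps\Lambda)^{-1}$.

Replace $Y$ by the real or the imaginary part of $\eps\Lambda^2Y$, whichever is larger at time $T$. This gives a real solution of amplitude at least $c\Lambda\to\infty$. Its data $(y_0,Y)(0)$ lie in $C_c^\infty$, and their $W^{l,p}$ norm is at most
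\[
C_l\,\eps\Lambda^2\ell^{1/p}\le C_l\,\eps^{1-2/p}\Lambda^{2+5/p}.
\]
This tends to zero for every $p>2$.
\end{proof}

The component $y_0$ in this example solves the heat equation. So the decay exponent in Theorem \ref{main}(ii) cannot be improved when $d=1$.

\subsection{A double characteristic}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Adjoin instead the complex Burgers equation $y_t+(y^2)_x=y_{xx}$, $y\in\mathbb C$, which has the semisimple double speed $0$. As in \cite{PS}, take $y=-\phi_x/\phi$ with $\phi_t=\phi_{xx}$. Let $\phi(x,0)=e^{i\vartheta(x)}$, where $\vartheta$ is odd, $\vartheta'\in C_c^\infty$ and $\vartheta(\pm\infty)=\pm\pi$.

Then $\phi(0,t)$ is real and passes from $1$ to $-1$. Also $\phi\to-1$ as $|x|\to\infty$, locally uniformly in $t$. So there is a first time $t_*>0$ at which $\phi$ has a zero. The norm $\|y(t)\|_\infty$ is unbounded on $[0,t_*)$, since otherwise $\log|\phi|$ would stay uniformly Lipschitz. The rescaled solutions $\delta y(\delta x,\delta^2t)$ also blow up. Their data have a fixed $L^1$ norm and tend to zero in every $H^l$ as $\delta\to0$.
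\end{proof}

\end{document}
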